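\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BC}{\mathbb C}\nc{\BH}{\mathbb H}\nc{\BO}{\mathbb O}\nc{\BQ}{\mathbb Q}
\nc{\bO}{\mathbf O}\nc{\bF}{\mathbf F}\nc{\bq}{\mathbf q}\nc{\bm}{\mathbf m}
\nc{\CC}{\mathcal C}\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}
\nc{\CH}{\mathcal H}\nc{\CN}{\mathcal N}
\nc{\fg}{\mathfrak g}\nc{\fE}{\mathfrak E}\nc{\fG}{\mathfrak G}
\nc{\sG}{\mathsf G}
\nc{\SO}{\on{SO}}\nc{\Sp}{\on{Sp}}\nc{\Gr}{\mathbf{Gr}}\nc{\IC}{\on{IC}}
\nc{\Hom}{\on{Hom}}\nc{\Sym}{\on{Sym}}\nc{\Rep}{\on{Rep}}\nc{\Perv}{\on{Perv}}
\nc{\id}{\on{id}}\nc{\pt}{\on{pt}}
\nc{\perf}{\mathrm{perf}}\nc{\fd}{\mathrm{fd}}
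\nc{\iso}{\xrightarrow{\sim}}\nc{\eps}{\varepsilon}

\begin{document}

\title{The orthosymplectic Satake equivalence via a Darboux splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braverman, Finkelberg and Travkin
describing the $\SO(N-1,\BC[\![t]\!])$-equivariant derived category of the
affine Grassmannian of $\SO_N$. The Ext algebra that governs this category is
computed by using a Poisson bracket to split off its generators. We also show
that a compactness criterion appended to the original theorem is false for
$N\geq5$, and we correct it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reminder on \cite{bft}}
Let $\bO=\BC[\![t]\!]\subset\bF=\BC(\!(t)\!)$, let $N\geq3$, and put
$H=\SO_{N-1}\subset G=\SO_N$. The Langlands dual group of $H\times G$ is
$\sG=\SO(V_0)\times\Sp(V_1)$, where $(\dim V_0,\dim V_1)$ is $(2n,2n)$ for
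$N=2n+1$ and $(2n,2n-2)$ for $N=2n$. It acts on the symplectic space
$M=V_0\otimes V_1$. Braverman, Finkelberg and Travkin \cite[Theorem 2.2.1]{bft}
identified $D^b_{H(\bO)}(\Gr_G)$ with the category of perfect $\sG$-equivariant
dg-modules over the polynomial algebra $\Sym M$, with $M$ in degree one. This is
the Gross--Prasad case of the local conjecture of \cite{bzsv}.

The main point is to compute the deequivariantized Ext algebra $\fE$ of the
skyscraper sheaf at the base point. In \cite{bft} this is done by embedding
$\fE$ into $\BC[M]$. The embedding rests on the description of
$H^\bullet_{G(\bO)}(\Gr_G)$ by regular centralizers and on the invariant theory
of $M$: the first fundamental theorems, the classification of orbits, a
Weierstra\ss\ section, a comparison of stabilizers, and a codimension estimate.

\subsection{The new argument}
We replace that calculation by three observations.

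(i) Loop rotation makes $\fE$ a nonnegatively graded Poisson algebra with a
bracket of degree $-2$. A pair of quadrics supplies a copy of $M$ in degree one,
on which the bracket is nondegenerate.

(ii) Bracketing with $M$ gives commuting locally nilpotent derivations, so
Taylor's formula yields $\fE=\Sym M\otimes Z$ for some algebra $Z$.

(iii) The $G^\vee$-invariants of $\fE$ are given by the derived Satake
equivalence for $H$, and they lie in $\Sym M$. Since every irreducible
representation of $G^\vee$ occurs in $\Sym M$, this forces $Z=\BC$.

Compatibility with both Hecke actions then follows from the uniqueness of a
quadratic moment map. This covers all $N$ at once, including the case $N=4$ left
to the reader in \cite[\S2.7]{bft}. The orbits are handled by a Gram--Schmidt
process, in place of spherical varieties and the mirabolic classification. The
price is that we quote the derived Satake equivalence \cite{bf}, which already
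enters the statement, together with its loop rotation equivariant form. No result
of \cite{bft} is used.

\subsection{A correction}
The last sentence of \cite[Theorem 2.2.1(f)]{bft} says that a bounded complex is
compact if and only if its equivariant cohomology is finite-dimensional. The
``if'' direction is false for $N\geq5$, and we give a counterexample in
\S\ref{counter}. We prove it for $N\leq4$, and we prove for all $N$ the criterion
with self-Ext groups in place of cohomology. Every other assertion of that
theorem is proved as stated.

\subsection{Earlier work}
The outer frame of the proof is that of \cite{bf,bfgt,bft}: pass to a
deequivariantized Ext algebra, and deduce formality from weights. The two
quadrics, their Euler class and the bracket all appear in \cite{bft}, where the
bracket is used after the main theorem in order to quantize it. The later
treatments of this and related dualities that we know also go through regular
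centralizers; see \cite[Remark 3.12]{dev} and \cite{bft2,gi,cdmn}. What is new
here, as far as we know, is the use of the bracket to compute $\fE$.

The tools are classical. Step (ii) is a graded form of the Darboux--Weinstein
splitting \cite{we}, known in physics as the decoupling of free hypermultiplets
\cite{gw}. The Hamiltonian structure on $\fE$ is part of the general picture of
\cite[\S8]{bzsv}. Lemma~\ref{normal} is a Cartan decomposition whose $p$-adic
form is in \cite{kms}. The parity argument is the usual one \cite{jmw},
Lemma~\ref{pure} follows \cite{ch}, \S\ref{compact} follows \cite[\S12]{ag}, and
the removal of an associator in \S\ref{monoidal} is Drinfeld's method \cite{dr}.

\section{A coherent description of $D^b_{H(\bO)}(\Gr_G)$}

\subsection{Notation and quoted results}\label{setup}
Following \cite{bft}, we write $G_s=H^\vee$ and $G_b=G^\vee$. Their Lie algebras
are $\fg_s,\fg_b$ and their defining representations are $V_s,V_b$, so that
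$M=V_s\otimes V_b$. The index $i$ ranges over $\{s,b\}$. The symplectic form
gives a Poisson bracket on $\fG=\Sym M=\BC[M]$. The moment maps
$\bq_i^*\colon\fg_i\to\Sym^2M$ are characterized by $\{\bq_i^*(x),y\}=xy$ for
$y\in M$. Up to scalars they are $A\mapsto A^tA$ and $A\mapsto AA^t$, where
$A\in M=\Hom(V_0,V_1)$. Let $\CN\subset M$ be the locus where these operators are
nilpotent.

Put $\eps=(1,-1)\in\SO(V_0)\times\Sp(V_1)$. We view each representation of $\sG$
as a super vector space with parity operator $\eps$, and all flips obey the sign
rule. Then $\fG$, with $M$ in degree one and zero differential, is a commutative
dg-superalgebra. The exterior algebra $\Lambda=\Lambda(M)$ is a Hopf superalgebra
with $M$ primitive. Koszul duality is a $\Rep(\sG)$-linear monoidal equivalence
\[\varkappa\colon D^\sG_\fd(\Lambda)\iso D^\sG_\perf(\fG),\]
whose source is the bounded derived category of finite-dimensional
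$\sG\ltimes\Lambda$-modules. It sends $V\in\Rep(\sG)$ to $V\otimes\fG$. If the
parity is allowed to be independent of $\eps$, these modules are the
representations of the degenerate orthosymplectic supergroup $\underline\sG$.

On the constructible side, put
\[\CC=D^b_{H(\bO)}(\Gr_G),\quad\CH_s=D^b_{H(\bO)}(\Gr_H),\quad
\CH_b=D^b_{G(\bO)}(\Gr_G),\]
with their usual dg-enhancements. Convolution gives a left action of $\CH_s$ and
a right action of $\CH_b$ on $\CC$. Let $E_0\in\CC$ be the skyscraper at the base
point, and let $R=R_s=H^\bullet_H(\pt)$ and $R_b=H^\bullet_G(\pt)$. We write
$\Hom^\bullet$ for graded Hom, and $\Hom^\bullet_\hbar$ for its loop rotation
equivariant version. We use the following standard facts.

\smallskip
(A) \emph{Geometric Satake} \cite{lu,mv}. There is a tensor equivalence
$U\mapsto\IC_U$ from $\Rep(G_i)$ to the perverse sheaves in $\CH_i$. For
irreducible $U$, the stalks and costalks of $\IC_U$ lie in degrees whose parity
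is that of $U$. Hence $\Rep(\sG)$ acts on $\CC$ by
\[(U\boxtimes U')\bullet\CF=\IC_U*\CF*\IC_{U'}.\]
We put $S(V)=V\bullet E_0$.

\smallskip
(B) \emph{Derived Satake} \cite[Theorems 2, 4, 5, 6]{bf}; the case $H=\SO_2$ is
elementary. The sheaves $\IC_U$, with morphisms $\Hom^\bullet_\hbar$, form the
monoidal category of free Harish-Chandra bimodules
$U\otimes\mathcal U_\hbar(\fg_i)$, where $\deg\fg_i=\deg\hbar=2$. Forgetting loop
rotation sets $\hbar=0$, and the result extends to a monoidal equivalence
$\beta_i\colon D^{G_i}_\perf(\Sym(\fg_i[-2]))\iso\CH_i$. The equivariant
cohomology of $\IC_U$ is $U\otimes R_i$, with $U$ graded by the principal
cocharacter, compatibly with the K\"unneth isomorphisms for convolution.

In particular there is a tautological class
$\xi\in\Hom^2_\hbar(\IC_{\fg_i},\IC_\BC)$. The left and right actions of
$x\in\fg_i$ on a Harish-Chandra bimodule differ by $\hbar x$, so
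\begin{equation}\label{hc}
\xi*\id_U-\id_U*\xi=\pm\hbar\cdot\on{act},\qquad
\on{act}\colon\fg_i\otimes U\to U.
\end{equation}
The sign is a normalization: changing it composes $\beta_i$ with $x\mapsto-x$. We
take $+$ for $\CH_s$, and $-$ for $\CH_b$ since it acts on the right. The other
choice for $\CH_b$ would only replace $\bq_b$ by $-\bq_b$.

\smallskip
(C) \emph{Fusion} \cite{bfgt}. The product $\CF\star\CG$ is the nearby cycles
complex of $\CF\boxtimes\CG$ on the Beilinson--Drinfeld Grassmannian. It is a
monoidal structure on $\CC$ with unit $E_0$, and it is $\Rep(\sG)$-bilinear. That
is, there are natural isomorphisms
\[(V\bullet\CF)\star(W\bullet\CG)\cong(V\otimes W)\bullet(\CF\star\CG)\]
compatible with the constraints of $\Rep(\sG)$ and of $\star$. As in
\cite{mv,ga}, they come from performing convolution in the family, since nearby
cycles commute with smooth pullback and proper pushforward.

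\subsection{The main theorem}
Let $\CC^{\mathrm{comp}}\subset\CC$ consist of the objects that are compact in
the unbounded category $D_{H(\bO)}(\Gr_G)$. A subscript $\CN$ means that the
cohomology is supported on $\CN$. Put $\BH(\CF)=H^\bullet_{H(\bO)}(\Gr_G,\CF)$.

\begin{thm}\label{main}
\textup{(a)} There is an equivalence $\Phi\colon D^\sG_\perf(\fG)\iso\CC$. Via
$\beta_s$ and $\beta_b$, it takes the actions defined by $\bq_s^*$ and $\bq_b^*$
to the left and right convolution actions.

\textup{(b)} $\Phi\varkappa$ takes the standard $t$-structure to the perverse one.

\textup{(c)} $\Phi\varkappa$ is monoidal for the tensor product and the fusion
product.

\textup{(d)} It extends to a monoidal equivalence between $D^b\Rep(\underline\sG)$
and the version of $\CC$ with coefficients in super vector spaces.

\textup{(e)} $\CC$ is equivalent to $D^b(\Perv_{H(\bO)}(\Gr_G))$.

\textup{(f)} $\Phi$ restricts to an equivalence
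$D^\sG_\perf(\fG)_\CN\iso\CC^{\mathrm{comp}}$, which extends to an equivalence
$D^\sG(\fG)_\CN\iso D_{H(\bO)}(\Gr_G)$ of unbounded categories. An object
$\CF\in\CC$ is compact if and only if $\dim\Hom^\bullet(\CF,\CF)<\infty$.
Compactness implies $\dim\BH(\CF)<\infty$, and the converse holds exactly when
$N\leq4$.
\end{thm}

After the preparations of \S\S\ref{orbits}--\ref{simples}, parts (a), (b) and (e)
are proved in \S\ref{formal}, part (f) in \S\ref{compact} and \S\ref{counter},
and parts (c) and (d) in \S\ref{monoidal}.

\subsection{Orbits}\label{orbits}
Let $e_1,\dots,e_N$ be an orthonormal basis of $\BC^N$ such that $H$ fixes $e_1$.
Points of $\Gr_G$ and $\Gr_H$ are self-dual lattices in $\bF^N$ and in
$e_1^\perp$. So $H(\bO)$-orbits in $\Gr_G$ correspond to $H(\bF)$-orbits of pairs
of such lattices. Put $f_j^\pm=e_j\pm\sqrt{-1}\,e_{j+1}$. Given integers
$c_1,\dots,c_{N-1}$, set $c_N=0$ and
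\begin{equation}\label{lat}
L_{N+1}=0,\quad L_N=\bO e_N,\quad
L_j=\bO t^{-c_j}f_j^+\oplus\bO t^{c_j}f_j^-\oplus L_{j+2}\quad(j<N).
\end{equation}

\begin{lem}\label{normal}
Every pair of lattices is $H(\bF)$-conjugate to a pair $(L_1,L_2)$ of this form
with $c_j\geq|c_{j+2}|$ for $1\leq j\leq N-2$.
\end{lem}

\begin{proof}
Given a pair $(L_1,L_2)$, we show by induction on $N\geq1$ that $e_1$ extends to
an orthonormal $\bF$-basis in which \eqref{lat} holds, with all $c_j\geq0$ and
$c_j\geq c_{j+2}$. This suffices: if the basis has the wrong orientation, replace
$e_N$ by $-e_N$, which only changes the sign of $c_{N-1}$.

The case $N=1$ is trivial. Let $\|y\|_L$ be the least $c$ with $t^cy\in L$. Note
that \eqref{lat} with $c_j\geq0$ gives $c_j=\|e_j\|_{L_j}$. Put
$c_1=\|e_1\|_{L_1}\geq0$, and let $\on{pr}$ be the projection to $e_1^\perp$.
Choose an isotropic $v\in L_1$ such that $(v,t^{c_1}e_1)$ is a unit and, if
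$N\geq3$, such that $\|\on{pr}v\|_{L_2}$ is maximal among all vectors of $L_1$.
This is possible because each condition excludes a proper subspace of $L_1/tL_1$,
while the isotropic cone spans that space, is irreducible for $N\geq3$, and lifts
to $L_1$ by Hensel's lemma.

After scaling by a unit, $v=t^{-c_1}(e_1+\sqrt{-1}\,e_2)$ for a unit vector
$e_2\perp e_1$. The vectors $v$ and $t^{c_1}e_1$ span the unimodular plane
$\bO t^{-c_1}f_1^+\oplus\bO t^{c_1}f_1^-$. Let $L_3$ be its orthogonal complement
in $L_1$, and apply the induction hypothesis to $e_2$ and $(L_2,L_3)$.

It remains to check $c_1\geq c_3$ when $N\geq3$. We have
$\|\on{pr}v\|_{L_2}=c_1+c_2$, so $t^{c_1+c_2}L_3\subset L_2$ by maximality.
Pairing with $t^{-c_2}f_2^+\in L_2$ gives $(L_3,t^{c_1}e_3)\subset\bO$. Hence
$t^{c_1}e_3\in L_3$, as required.
\end{proof}

Let $B_G\subset G$ and $B_H\subset H$ be the Borel subgroups fixing the isotropic
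flags spanned by $f_1^+,f_3^+,\dots$ and by $f_2^+,f_4^+,\dots$ respectively. The
lemma says that $L_1=t^{-\mu}\bO^N$ and $L_2=t^{-\lambda}\bO^{N-1}$ for dominant
coweights $\mu=(c_1,c_3,\dots)$ and $\lambda=(c_2,c_4,\dots)$. So every
$H(\bO)$-orbit $\BO\subset\Gr_G$ contains a point $t^\lambda t^{-\mu}$. Let
\[\pi\colon Y=\overline{\Gr}{}_H^{\lambda}\mathbin{\widetilde\times}
\overline{\Gr}{}_G^{-\mu}\to\Gr_G\]
be the convolution map for the Schubert varieties of $t^\lambda$ and $t^{-\mu}$.

\begin{lem}\label{dense}
Multiplication $B_H\times B_G\to G$ is an open embedding, and
$\pi(Y)=\overline\BO$.
\end{lem}

\begin{proof}
Suppose that $g\in B_H\cap B_G$ fixes $e_1,\dots,e_j$, where $j<N$. Then it
preserves the line
$\BC f_j^+=\langle e_j,\dots,e_N\rangle\cap\langle f_j^+,f_{j-2}^+,\dots\rangle$.
Since $(f_j^+,e_j)=1$, it fixes $f_j^+$, and hence $e_{j+1}$. Thus
$B_H\cap B_G=1$. Also
$\dim B_H+\dim B_G=\lfloor(N-1)^2/4\rfloor+\lfloor N^2/4\rfloor=\dim G$. This
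proves the first claim.

It follows that the points $[ht^\lambda,gt^{-\mu}]$ with $h\in H(\bO)$ and
$g\in B_H(\bO)B_G(\bO)$ are dense in $Y$. They map into $\BO$, because dominance
gives $t^\lambda B_H(\bO)\subset H(\bO)t^\lambda$ and
$B_G(\bO)t^{-\mu}\subset t^{-\mu}G(\bO)$.
\end{proof}

\subsection{The Ext algebra and its deformation}
Define $\sG$-modules $\fE^k$ by $\Hom_\sG(V,\fE^k)=\Hom^k(S(V),E_0)$. For
$f\colon S(V)\to E_0[k]$ and $g\colon S(W)\to E_0[l]$ put
$f\cdot g=f\circ(V\bullet g)$. This makes $\fE=\bigoplus\fE^k$ a graded algebra
with a $\sG$-action. By rigidity of $\Rep(\sG)$,
\begin{equation}\label{matrices}
\Hom^\bullet(S(V),S(W))=\Hom_\sG(V,W\otimes\fE),
\end{equation}
and composition is multiplication of matrices with entries in $\fE$. The same
construction with $\Hom_\hbar^\bullet$ gives a $\BC[\hbar]$-algebra $\fE_\hbar$.

\begin{lem}\label{parity}
\textup{(a)} We have $\fE_\hbar^{<0}=0$ and $\fE_\hbar^0=\BC$, and $\eps$ acts on
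$\fE^k_\hbar$ by $(-1)^k$.

\textup{(b)} $\Hom^\bullet_\hbar(S(V),E_0)$ is free over $R[\hbar]$, and its
reduction modulo $\hbar$ is $\Hom^\bullet(S(V),E_0)$. In particular
$\fE=\fE_\hbar/\hbar\fE_\hbar$.
\end{lem}

\begin{proof}
Let $V$ be irreducible, and let $\iota\colon\Gr_H\to\Gr_G$ be the closed
embedding. By adjunction, $\Hom^\bullet_\hbar(S(V),E_0)$ has the form
\[\Hom^\bullet_\hbar(\iota_*\IC_U,\IC_{U'})
=\Hom^\bullet_\hbar(\IC_U,\iota^!\IC_{U'})\]
with $U,U'$ irreducible. On the left are two simple perverse sheaves. So the
space vanishes in negative degrees, and also in degree zero unless their supports
coincide. That happens only for the base point: lattices in $\iota(\Gr_H)$
contain $e_1$, and a self-dual lattice whose $G$-translates all contain $e_1$ is
$\bO^N$.

Now filter the right side by the $H(\bO)$-orbits $\Gr_H^\nu$. On each of them the
$*$-restriction of $\IC_U$ has constant cohomology sheaves, in degrees of the
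parity of $U$. The same holds for the $!$-restriction of $\IC_{U'}$, since
$\Gr_H^\nu$ is a smooth subvariety of a single $G(\bO)$-orbit. The equivariant
cohomology of $\Gr_H^\nu$ is that of a flag variety of $H$, so it is even and
free over $R[\hbar]$. All the spectral sequences therefore degenerate, which
gives the parity and the freeness. The Gysin sequence gives the reduction modulo
$\hbar$.
\end{proof}

The classes $\xi*E_0$ and $E_0*\xi$ define maps $\bm_i\colon\fg_i\to\fE^2_\hbar$.
Modulo $\hbar$ they extend to the homomorphisms $\bm_i\colon\Sym\fg_i\to\fE$
induced by the functors $-*E_0$ and $E_0*-$.

\begin{lem}\label{moment}
\textup{(a)} $\bm_s$ is an isomorphism from $\Sym\fg_s$ onto $\fE^{G_b}$.

\textup{(b)} For $x\in\fg_i$ and $a\in\fE_\hbar$ we have
$\bm_i(x)a-a\,\bm_i(x)=\hbar\,xa$.
\end{lem}

\begin{proof}
The functor $-*E_0=\iota_*$ is fully faithful, so (a) follows from (B). For (b),
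let $g\in\Hom^\bullet_\hbar(S(U\boxtimes U'),E_0)$. As convolution is a bifunctor,
\[\bm_s\cdot g=g\circ\big((\xi*\id_U)*E_0*\id_{U'}\big),\qquad
g\cdot\bm_s=g\circ\big((\id_U*\xi)*E_0*\id_{U'}\big).\]
Subtract and apply \eqref{hc}. For $\bm_b$ the two positions of $\xi$ are
interchanged, and our choice of sign compensates for this.
\end{proof}

\subsection{Equivariant cohomology and commutativity}\label{cohom}
By (B), the left and right actions of $R$ on an object of $\CH_s$ agree. So the
functors $V\bullet-$ are $R$-linear. The K\"unneth formula and (B) give natural
isomorphisms
\begin{equation}\label{kunneth}
\BH(V\bullet\CF)\cong V\otimes\BH(\CF),
\end{equation}
compatible with tensor products in $\Rep(\sG)$.

\begin{lem}\label{faithful}
The functor $\BH$ is injective on $\Hom^\bullet(S(V),S(W))$.
\end{lem}

\begin{proof}
By \eqref{kunneth} and rigidity we may assume $S(W)=E_0$. Let $\iota_0$ be the
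inclusion of the base point, so that
$\Hom^\bullet(S(V),E_0)=\Hom^\bullet(\iota_0^*S(V),\BC)$. Over the fraction field
of $R$ this is dual to $H^\bullet_H(\iota_0^*S(V))$. No root of $G$ is trivial on
a maximal torus of $H$, so the fixed points of that torus in $\Gr_G$ are
isolated. By the localization theorem, the restriction map
$\BH(S(V))\to H_H^\bullet(\iota_0^*S(V))$ has torsion cokernel. Hence a morphism
killed by $\BH$ is $R$-torsion, and it vanishes by Lemma~\ref{parity}(b).
\end{proof}

A morphism $S(V)\to E_0[k]$ induces a map $V\to\BH(E_0)=R$, naturally in $V$.
This defines a linear map $\phi\colon\fE\to R$. By \eqref{kunneth},
Lemma~\ref{parity}(a) and the sign rule,
$\phi(ab)=(-1)^{\deg a\deg b}\phi(a)\phi(b)$. We multiply $\phi$ by $\sqrt{-1}$
in odd degrees, so that it becomes an algebra homomorphism.

\begin{cor}\label{poisson}
The algebra $\fE$ is commutative in the ungraded sense. The formula
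$\{a,b\}=(ab-ba)/\hbar\bmod\hbar$ defines a $\sG$-invariant Poisson bracket of
degree $-2$ on $\fE$, and $\{\bm_i(x),a\}=xa$.
\end{cor}

\begin{proof}
The commutators of $\fE^k$ with $\fE^l$ span a $\sG$-submodule killed by $\phi$.
It is zero by Lemma~\ref{faithful}. The rest follows from
Lemmas~\ref{parity}(b) and~\ref{moment}(b).
\end{proof}

\subsection{The Darboux splitting}

\begin{lem}\label{quadrics}
There is an equivariant embedding $M\subset\fE^1$ such that the bracket of $\fE$
restricts to the symplectic form of $M$.
\end{lem}

\begin{proof}
The sheaves $S(V_s)$ and $S(V_b)$ are the constant perverse sheaves on the
quadrics $Q'\subset Q$ of isotropic lines in $\BC^{N-1}\subset\BC^N$. Since $Q'$
is a smooth divisor in $Q$, we have $\Hom^1(S(V_s),S(V_b))=H^0(Q')$. For $N>3$
the quadric $Q'$ is connected and $M$ is irreducible. For $N=3$ the two points of
$Q'$ correspond to the two nonisomorphic summands of $M$. In both cases, by
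\eqref{matrices}, each irreducible summand of $M$ occurs exactly once in $\fE^1$.
This gives $M\subset\fE^1$.

Consider the Gysin map followed by restriction:
\[S(V_s)\to S(V_b)[1]\to S(V_s)[2].\]
The composite is the equivariant Euler class of the normal bundle $\mathcal O(1)$
of $Q'$, which is nonzero. Under \eqref{matrices} both arrows are matrices with
entries in $M$, and their product has $G_b$-invariant entries. By
Lemma~\ref{moment}(a) there is therefore a nonzero $x\in\fg_s$ with
$\bm_s(x)\in M\cdot M$. Since $\{\bm_s(x),M\}=xM\neq0$, the bracket
$M\otimes M\to\fE^0=\BC$ is nonzero. An invariant skew form on $M$ is unique up to
a scalar, so it remains to rescale the embedding.
\end{proof}

\begin{prop}\label{ext}
The embedding extends to an isomorphism $\fG\iso\fE$ that takes $\bq_i^*$ to
$\bm_i$.
\end{prop}

\begin{proof}
Choose bases $y_j$ and $y'_j$ of $M$ with $\{y'_j,y_k\}=\delta_{jk}$, and put
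$\partial_j=\{y'_j,-\}$. These derivations commute by the Jacobi identity. They
lower the degree, so they are locally nilpotent.

If $\partial$ is a locally nilpotent derivation of a commutative $\BC$-algebra
and $\partial y=1$, then the algebra is the polynomial ring $(\ker\partial)[y]$.
Indeed, the operator $P=\sum_k(-y)^k\partial^k/k!$ projects onto $\ker\partial$,
and $a=\sum_ky^kP(\partial^ka)/k!$ is the unique expansion of $a$. Applying this
to $\partial_1,\partial_2,\dots$ in turn, we get a graded $\sG$-equivariant
isomorphism
\[\fE=\Sym M\otimes Z,\qquad Z=\{a\in\fE:\{M,a\}=0\}.\]

The subspace $\bq_s^*(\fg_s)\subset\Sym^2M$ consists of $G_b$-invariants and has
dimension $\dim\fg_s$. By Lemma~\ref{moment}(a) it is the whole degree two part
of $\fE^{G_b}$, and this part generates $\fE^{G_b}$. Thus
$\fE^{G_b}\subset\Sym M$, which means that
\begin{equation}\label{noinv}
(\Sym M\otimes Z^{>0})^{G_b}=0.
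\end{equation}

On the other hand, every irreducible $G_b$-module occurs in $\Sym M$. Indeed,
$\Sym^kM$ contains $\Lambda^kV_b\otimes\Lambda^kV_s$, and $\dim V_s\geq n$. The
highest weights occurring in the $\Lambda^kV_b$, $k\leq n$, generate the monoid
of dominant weights of $G_b$, and a product of highest weight vectors in a domain
is a highest weight vector. So \eqref{noinv} forces $Z^{>0}=0$, and
$\fE=\Sym M$.

Finally, $\bm_i(x)-\bq_i^*(x)$ Poisson commutes with $M$, so it lies in $Z^2=0$.
\end{proof}

\subsection{Simple perverse sheaves}\label{simples}

\begin{prop}\label{simple}
The simple objects of $\Perv_{H(\bO)}(\Gr_G)$ are exactly the sheaves $S(V)$ with
$V$ irreducible.
\end{prop}

\begin{proof}
Let $V$ be irreducible. By the decomposition theorem, $S(V)$ is a sum of shifted
simple perverse sheaves. It is Verdier self-dual, and
$\Hom^0(S(V),S(V))=\BC$ because $\fE^0=\BC$. So it is a simple perverse sheaf.

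Now take an orbit $\BO$ and the map $\pi\colon Y\to\overline\BO$ of
Lemma~\ref{dense}. The sheaf $\pi_*\IC(Y)$ is one of the simple sheaves $S(V)$.
Its cohomology sheaf in degree $-\dim Y$ contains $R^0\pi_*\BC_Y$, and hence the
constant sheaf on $\overline\BO$. It follows that $\dim\BO=\dim Y$ and
$S(V)=\IC(\overline\BO)$. By equivariance the fibers of $\pi$ over $\BO$ are
finite. They are single points, since $R^0\pi_*\BC_Y$ has rank one on $\BO$.

Next we show that the stabilizer of $t^\lambda t^{-\mu}\in\BO$ is connected. It
fixes the unique preimage $[t^\lambda,t^{-\mu}]\in Y$, and hence the point
$t^\lambda\in\Gr_H$. Conjugating by $t^{-\lambda}$, we see that the stabilizer
$\Gamma\subset H(\bF)$ of $(L_1,L_2)$ lies in $H(\bO)$. Both lattices are fixed by
loop rotation, so loop rotation contracts $\Gamma$ onto
$\Gamma\cap H=P_H\cap P_G$. Here $P_H\supset B_H$ and $P_G\supset B_G$ are the
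parabolic subgroups fixing $L_2$ and $L_1$. By Lemma~\ref{dense}, the map
$(b,p,b')\mapsto(bp,p^{-1}b')$ identifies $B_H\times(P_H\cap P_G)\times B_G$ with
the open set of pairs in $P_H\times P_G$ whose product lies in $B_HB_G$. This
open set is irreducible, so $P_H\cap P_G$ and $\Gamma$ are connected.

There are countably many orbits by Lemma~\ref{normal}, so the support of a simple
equivariant perverse sheaf has a dense orbit $\BO$. As the stabilizers are
connected, that sheaf is $\IC(\overline\BO)$.
\end{proof}

\subsection{Formality and the Hecke actions}\label{formal}
All our complexes are built from constant sheaves on orbits. So we may use
$\ell$-adic sheaves, with $\overline\BQ_\ell\cong\BC$, without changing the
categories. Take split forms of $H\subset G$ over $\BQ$, and let $\sigma$ be an
automorphism of the field $\BC$ extending a geometric Frobenius element at an odd
prime $p\neq\ell$. It acts on $\CC$ and $\CH_i$ compatibly with convolution.
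After extension to Puiseux series it also commutes with nearby cycles.

Call a complex with an automorphism $\sigma$ \emph{pure} if its cohomology is
bounded below and finite-dimensional in each degree, and $\sigma$ has the single
eigenvalue $p^{k/2}$ on $H^k$.

\begin{lem}\label{pure}
On the $\infty$-category of pure complexes, the functor that forgets $\sigma$ is
isomorphic to $K\mapsto\bigoplus_kH^k(K)[-k]$ as a symmetric monoidal functor.
\end{lem}

\begin{proof}
A complex over $\BC[\sigma^{\pm1}]$ is the sum of its shifted cohomology modules,
and modules with different eigenvalues have no Ext groups between them. So for
pure $K,K'$ the complex $\on{RHom}(K,K')$ has no negative cohomology, and its
$H^0$ is $\prod_k\Hom(H^kK,H^kK')$. Thus $H^\bullet$ is a symmetric monoidal
equivalence from pure complexes to the ordinary category of pure graded spaces.
Its inverse equips a graded space with the zero differential.
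\end{proof}

Give each $\IC_U$ its standard $\sigma$-structure, for which $\sigma$ acts on the
$k$-th global cohomology by $p^{k/2}$. These structures are compatible with
convolution \cite[\S5.5]{zhu}. Then $\BH(S(V))$ is pure, and by
Lemma~\ref{faithful} so are the Hom complexes between the $S(V)$. The same
argument applies to the sheaves $\IC_U$ in $\CH_i$.

Let $\CC^\circ\subset\CC$ and $\CH_i^\circ\subset\CH_i$ be the full
dg-subcategories on these objects. They are enriched in pure complexes. So are
the convolution products, the two actions, and the functor $\star$ with its
bilinearity isomorphisms. By Lemma~\ref{pure}, \emph{all this structure is
equivalent to the one it induces on the graded categories with morphisms
$\Hom^\bullet$.}

By \eqref{matrices} and Proposition~\ref{ext}, the graded category of $\CC^\circ$
is that of the free modules $V\otimes\fG$. By Proposition~\ref{simple},
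$\CC^\circ$ generates $\CC$ under shifts and cones. Passing to perfect hulls, we
obtain
\[\Phi\colon D^\sG_\perf(\fG)\iso\CC,\qquad\Phi(V\otimes\fG)=S(V).\]
The same procedure applied to $\CH_i^\circ$ is the construction of $\beta_i$ from
Frobenius weights in \cite[\S6]{bf}.

We may now compare the Hecke actions on the graded categories. The actions of
$\Rep(G_i)$, with all their constraints, agree by the definition of $\fE$. It
remains to see how a morphism $g$ of $\CH_s^\circ$ acts on an object
$S(U\boxtimes U')$. It acts by $(g*\id_U)*E_0*\id_{U'}$. By (B), $g$ is a matrix
over $\Sym\fg_s$ and $g*\id_U=g\otimes\id_U$. The functor $-*E_0$ applies
$\bm_s=\bq_s^*$ to its entries. This is the action defined by $\bq_s^*$. The
right action is treated in the same way, using $\bm_b=\bq_b^*$. This proves
Theorem~\ref{main}(a).

The equivalence $\Phi\varkappa$ sends the simple modules $V$ to the sheaves
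$S(V)$, which are all the simple perverse sheaves. Both $t$-structures are
bounded with hearts of finite length, so they correspond. This proves (b), and
(e) follows because $D^\sG_\fd(\Lambda)$ is the bounded derived category of its
heart.

\subsection{Compact objects}\label{compact}
Let $r_1,\dots,r_l$ be homogeneous free generators of $R$. We claim that
\emph{$\CF\in\CC$ is compact if and only if each $r_j$ acts nilpotently on $\CF$.}

The telescope $\CF\xrightarrow{r_j}\CF[\deg r_j]\xrightarrow{r_j}\cdots$ has zero
colimit, because the cohomology sheaves of its terms move off to $-\infty$. If
$\CF$ is compact, a power of $r_j$ therefore vanishes on $\CF$.

For the converse, work on a finite-dimensional closed invariant subvariety
containing the support. The forgetful functor $\on{For}$ to nonequivariant
sheaves is conservative and preserves direct sums. So its left adjoint
$\on{Av}_!$ takes bounded constructible complexes to compact objects. The object
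$\on{Av}_!\on{For}\CF$ is the tensor product of $\CF$ with the sheaf on $BH$ that
corresponds, up to a shift, to the $R$-module $\BC$. In other words, it is a
shift of the iterated cone of $r_1,\dots,r_l$ on $\CF$. If these act nilpotently,
$\CF$ lies in the thick subcategory generated by that cone, since an object killed
by $r^k$ is a summand of the cone of $r^k$. This proves the claim.

All graded Hom spaces in $\CC$ are finitely generated over $R$. So the nilpotence
condition is equivalent to $\dim\Hom^\bullet(\CF,\CF)<\infty$, and it implies
$\dim\BH(\CF)<\infty$. As the $S(V)$ generate $\CC$, it is also equivalent to the
$r_j$ acting nilpotently on each $\Hom^\bullet(S(V),\CF)$. These spaces are the
multiplicity spaces of the cohomology of $\Phi^{-1}\CF$, on which $R$ acts through
\[R=\fE^\sG=\bq_s^*\big((\Sym\fg_s)^{G_s}\big).\]
The common zero locus of the $r_j$ in $M$ is $\CN$. Hence
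$D^\sG_\perf(\fG)_\CN\cong\CC^{\mathrm{comp}}$.

The category $D_{H(\bO)}(\Gr_G)$ is generated by compact objects in the image of
$\on{Av}_!$, and these lie in $\CC$. Likewise $D^\sG(\fG)_\CN$ is generated by the
Koszul complexes of $r_1,\dots,r_l$ on the modules $V\otimes\fG$. Taking
ind-completions proves (f), apart from its final clause, which is
Proposition~\ref{example}.

\subsection{Fusion and tensor product}\label{monoidal}
Let $f\colon S(V)\to S(V')[k]$ and $g\colon S(W)\to S(W')[l]$. By (C) we have
$S(V)\star S(W)=S(V\otimes W)$. Under this identification $\id\star g$ is
$V\bullet g$, and $f\star\id$ is $W\bullet f$ conjugated by the flips. The same
formulas describe $\otimes_\fG$ on free modules. By \S\ref{formal}, we obtain an
isomorphism
\begin{equation}\label{bif}
\Phi(-\otimes_\fG-)\cong\Phi(-)\star\Phi(-)
\end{equation}
of $\Rep(\sG)$-bilinear functors. We do not assume that the associativity
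constraint of $\star$ commutes with $\sigma$. Instead we adjust \eqref{bif} so
that the constraints match.

Transport everything to $D^\sG_\fd(\Lambda)$. The functors involved are
$t$-exact. By the universal property of the bounded derived category
\cite[\S7.4]{bckw}, their isomorphisms are determined by restriction to the
heart. Consider a natural endomorphism of
$(X_1,\dots,X_k)\mapsto X_1\otimes\dots\otimes X_k$ on the heart that is
$\Rep(\sG)$-linear in each variable. Every module is a quotient of some
$\Lambda\otimes V$, so the endomorphism is the action of its value on
$1\otimes\dots\otimes1$, an element of
\[C^k=(\Lambda^{\otimes k})^\sG.\]
These elements are even, as $\eps\in\sG$. So $C^k$ is a finite-dimensional
commutative local algebra, and each of its elements defines such an endomorphism.

The two associativity constraints thus differ by a unit $a\in C^3$. The pentagon
axiom says that $a$ is a multiplicative cocycle in the cobar complex of the
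coalgebra $\Lambda$, and it forces the constant term of $a$ to be $1$. So $\log a$
is an additive cocycle. The cobar complex has cohomology $\Sym^kM$ in degree $k$,
and $(\Sym^3M)^\sG=0$ because $\eps$ acts by $-1$. Hence $\log a=db$ for some
$b\in C^2$ without constant term. Multiplying \eqref{bif} by $\exp(\pm b)$ makes
it compatible with associativity, and compatibility with units is automatic for
an equivalence. This proves (c).

Finally, a representation of $\underline\sG$ splits into the part where its
parity operator is $\eps$ and the part where it is $-\eps$. So both monoidal
categories in (d) arise from those in (c) by tensoring with super vector spaces.
This proves (d).

\section{Complements}

\subsection{Cohomology does not detect compactness}\label{counter}
The argument for the converse in \cite[\S2.9]{bft} restricts a module to a
section of $M\to\on{Spec}R$. The difficulty is that an invariant cone not
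contained in $\CN$ may miss the section altogether.

\begin{prop}\label{example}
\textup{(a)} If $N\leq4$ and $\dim\BH(\CF)<\infty$, then $\CF\in\CC$ is compact.

\textup{(b)} If $N\geq5$, there is a noncompact $\CF\in\CC$ with $\BH(\CF)=0$.
\end{prop}

\begin{proof}
(a) Here $H$ has rank one, so a finitely generated graded $R$-module is
finite-dimensional exactly when it is torsion. By localization, the costalk
$\iota_x^!\CF$ at each fixed point $x$ of a maximal torus has torsion equivariant
cohomology. The same then holds for
$\iota_x^!\mathcal Hom(\CF,\CF)=\mathcal Hom(\iota_x^*\CF,\iota_x^!\CF)$. By
localization again, $\Hom^\bullet(\CF,\CF)$ is torsion. So $\CF$ is compact by
\S\ref{compact}.

(b) Let $X\subset M=\Hom(V_0,V_1)$ be the closed invariant cone of operators of
rank at most $2$, and put $\CF=\Phi(\BC[X])$. An isomorphism between nondegenerate
planes in $V_0$ and $V_1$, extended by zero, lies in $X$ but not in $\CN$. So
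$\CF$ is not compact.

The homomorphism $\phi\colon\BC[M]\to R$ of \S\ref{cohom} is the identity on
$R=\BC[M]^\sG$. It therefore defines a section of $M\to\on{Spec}R$, and the
differential of a free generator of $R$ is nonzero along this section. One free
generator is $\det A$ for odd $N$ (a multiple of the Pfaffian of $A^tA$), and
$\det(AA^t)$ for even $N$. For $N\geq5$ these matrices have size at least $4$. On
$X$ they have corank at least $2$, so the differential of the generator vanishes
there. Hence the section misses $X$.

Choose a finite graded equivariant free resolution of $\BC[X]$. By
\eqref{kunneth}, applying $\BH\circ\Phi$ to its terms gives, up to rescaling those
terms, its base change along $\phi$. This complex computes
$\on{Tor}^{\BC[M]}_\bullet(\BC[X],R)$, which is zero because the supports are
disjoint. It is the first page of a finite spectral sequence converging to
$\BH(\CF)$. So $\BH(\CF)=0$.
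\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The quantized algebra}
The proof also determines $\fE_\hbar$. We have $\fE^1_\hbar=\fE^1=M$, and
$yy'-y'y=\hbar\{y,y'\}$ for $y,y'\in M$. So the graded Weyl algebra of $M$ maps to
$\fE_\hbar$. This map is an isomorphism modulo $\hbar$, and hence an isomorphism
by Lemma~\ref{parity}. This recovers the computation behind
\cite[Theorem 3.1.1]{bft}.

\end{document}
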